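\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Critical metrics of Gauduchon's functional]{A short proof of the variational theorem of Gauduchon and Zhang--Zheng}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55 (primary), 58E11 (secondary)}
\keywords{Hermitian manifold; torsion $1$-form; Gauduchon's functional; balanced metric}

\begin{abstract}
The $L^2$-norm of the torsion $1$-form was introduced by Gauduchon in 1984 as a functional on the Hermitian metrics of a compact complex manifold. Its critical points are the balanced metrics: he proved this for surfaces, and Zhang and Zheng proved it in all dimensions. This note gives a simpler, self-contained proof. We obtain the Euler--Lagrange equation by completing a square, and deduce the theorem by evaluating that equation on a single tangent vector.
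\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Throughout, $(M^n,g)$ is a compact connected Hermitian manifold of complex dimension $n\geq 2$, with K\"ahler form $\omega$. We write
$$ \Omega=\frac{\omega^{n-1}}{(n-1)!}, \qquad dv=\frac{\omega^n}{n!}, \qquad V=\int_M dv. $$
There is a unique $(1,0)$-form $\eta$ with $\partial\Omega=-\eta\wedge\Omega$, called the {\em torsion $1$-form}. The metric is {\em balanced} when $\eta=0$, which is automatic in the excluded case $n=1$. Gauduchon \cite{Gau84} studied the scale invariant functional
$$ {\mathcal G}(g)=V^{\frac{1-n}{n}}\int_M|\eta|^2\,dv $$
on the space of all Hermitian metrics of $M^n$. To write down its Euler--Lagrange equation, we attach to each $(1,0)$-form $\beta$ the real $(1,1)$-form
$$ P(\beta)=\sqrt{-1}\,\big(\partial\overline{\beta}-\overline{\partial}\beta-\beta\wedge\overline{\beta}\big), $$
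whose definition involves no metric. The equation is then
\begin{equation}\label{eq:EL}
P(\eta)=a\,\omega, \qquad a \ \text{a real constant}.
\end{equation}
Our purpose is to give a simpler proof of the following result. It is due to Gauduchon \cite[Th\'eor\`eme III.4]{Gau84} for $n=2$, and to Zhang and Zheng \cite[Proposition 1]{ZZ} in general.

\begin{proposition}[\cite{Gau84}, \cite{ZZ}]\label{prop1}
Every solution of $(\ref{eq:EL})$ on a compact complex manifold has $\eta=0$. Consequently, a Hermitian metric is critical for ${\mathcal G}$ if and only if it is balanced.
\end{proposition}

Balanced metrics minimize ${\mathcal G}$, so they are critical. The second assertion therefore follows from the first, together with the next statement. Zhang and Zheng take that statement from Gauduchon's paper; here it is proved as well.

\begin{proposition}[{\cite[(48bis)]{Gau84}}]\label{prop2}
A critical point of ${\mathcal G}$ satisfies $(\ref{eq:EL})$.
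\end{proposition}

The closest earlier argument is that of \cite{ZZ}, and we keep its obstruction: the top power of the exact form $\sqrt{-1}\,d(\overline{\eta}-\eta)$ has integral zero. We simplify the rest in two ways. First, Zhang and Zheng introduce a second Hermitian metric, expand this top power by type, and bound each term by a positivity property of $(2,0)$-forms. All three steps are replaced by one evaluation of (\ref{eq:EL}) on a null vector of the form. Second, a single integration by parts (Lemma \ref{lemma1}) supplies both the Euler--Lagrange equation and the value of $a$, so that nothing has to be quoted from \cite{Gau84}. Only Stokes' theorem and linear algebra are used.

Both devices have precedents. The null vector argument is the standard reason why a $2$-form positive on complex lines is nondegenerate, a fact familiar from Sullivan's work on complex cycles \cite{Sullivan} and from Gromov's notion of taming \cite{Gromov}. Lemma \ref{lemma1} is modelled on the classical dual formula for the Fisher information of a density, with $\Omega$ in the role of the density. Treating $\omega^{n-1}$ as the basic variable is a viewpoint familiar from Michelsohn \cite{Michelsohn}.

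For related variational problems, see Vaisman \cite{Vaisman} on surfaces and Angella, Istrati, Otiman, and Tardini \cite{AIOT} on conformal classes. Proposition \ref{prop1} was recently applied by Zhang and Guo \cite{ZG} to show that pluriclosed torsion-critical threefolds are K\"ahler.

The note has two further sections. In \S 2 we prove Lemma \ref{lemma1} and show that solutions of (\ref{eq:EL}) are balanced. In \S 3 we derive Proposition \ref{prop2} from the same lemma.

\section{Proof of Proposition \ref{prop1}}

Norms are normalized so that a coframe $\varphi$ with $\omega=\sqrt{-1}\sum_j\varphi_j\wedge\overline{\varphi}_j$ is unitary. Thus, for a $(1,0)$-form $\beta$ and a $(1,0)$-vector $X$,
$$ \sqrt{-1}\,\beta\wedge\overline{\beta}\wedge\Omega=|\beta|^2dv, \qquad \omega\wedge\Omega=n\,dv, \qquad \omega(X,\overline{X})=\sqrt{-1}\,|X|^2. $$

\begin{lemma}\label{lemma1}
For every Hermitian metric on $M^n$ and every $(1,0)$-form $\beta$,
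\begin{equation}\label{eq:square}
\int_M|\eta|^2\,dv=\int_M P(\beta)\wedge\Omega+\int_M|\eta-\beta|^2\,dv.
\end{equation}
\end{lemma}

\begin{proof}
Since $\overline{\beta}\wedge\Omega$ has type $(n-1,n)$, we have
$$ d(\overline{\beta}\wedge\Omega)=\partial(\overline{\beta}\wedge\Omega)=(\partial\overline{\beta}-\eta\wedge\overline{\beta})\wedge\Omega. $$
By Stokes' theorem, in $\int_M P(\beta)\wedge\Omega$ we may replace $\partial\overline{\beta}$ by $\eta\wedge\overline{\beta}$ and, conjugating, $\overline{\partial}\beta$ by $-\beta\wedge\overline{\eta}$. This turns $P(\beta)$ into
$$ \sqrt{-1}\,\big(\eta\wedge\overline{\beta}+\beta\wedge\overline{\eta}-\beta\wedge\overline{\beta}\big)=\sqrt{-1}\,\eta\wedge\overline{\eta}-\sqrt{-1}\,(\eta-\beta)\wedge\overline{(\eta-\beta)}, $$
which gives (\ref{eq:square}).
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop1}}]
Suppose that (\ref{eq:EL}) holds. The real exact $2$-form $\sigma=\sqrt{-1}\,d(\overline{\eta}-\eta)$ then has $(1,1)$-part $a\,\omega+\sqrt{-1}\,\eta\wedge\overline{\eta}$. By Stokes' theorem $\int_M\sigma^n=0$, so $\sigma^n$ vanishes at some point. There $\sigma$ is degenerate: $\sigma(x,\cdot)=0$ for some real vector $x\neq 0$. Put $X=x-\sqrt{-1}Jx$, where $J$ is the complex structure. Only the $(1,1)$-part of $\sigma$ contributes to $\sigma(X,\overline{X})$, so
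$$ 0=2\sigma(x,Jx)=-\sqrt{-1}\,\sigma(X,\overline{X})=a\,|X|^2+|\eta(X)|^2. $$
Hence $a\leq 0$. Now (\ref{eq:square}) with $\beta=\eta$ gives $\int_M|\eta|^2dv=naV\leq 0$, and therefore $\eta=0$.

The assertion about critical points follows from this and Proposition \ref{prop2}, proved below.
\end{proof}

In short, an exact $2$-form on a compact complex manifold must vanish on some complex tangent line, and equation (\ref{eq:EL}) with $a>0$ would make $\sigma$ positive on all of them.

\section{The Euler--Lagrange equation}

The point of (\ref{eq:square}) is that, for fixed $\beta$, the first term on the right is linear in $\Omega$. The second term is quadratic in $\eta-\beta$. So we never have to compute the variation of $\eta$.

\begin{proof}[{\bf Proof of Proposition \ref{prop2}}]
Let $h$ be a real $(1,1)$-form, and consider the metrics $\omega_t=\omega+th$ for small $t$. A subscript $t$ refers to $\omega_t$, and a dot denotes the derivative at $t=0$. Apply Lemma \ref{lemma1} to $\omega_t$, with $\beta$ equal to the torsion form $\eta$ of $\omega$. As $\eta_t$ depends smoothly on $t$, we have $\eta_t-\eta=O(t)$, so
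$$ \int_M|\eta_t|_t^2\,dv_t=\int_M P(\eta)\wedge\Omega_t+O(t^2). $$
Also $\dot{\Omega}=h\wedge\frac{\omega^{n-2}}{(n-2)!}$, whence $\dot{V}=\int_M h\wedge\Omega=\frac{1}{n-1}\int_M\omega\wedge\dot{\Omega}$. The product rule now gives
\begin{equation}\label{eq:var}
\dot{\mathcal G}=V^{\frac{1-n}{n}}\int_M R\wedge\dot{\Omega}, \qquad \text{where} \quad R=P(\eta)-a\,\omega, \quad a=\frac{1}{nV}\int_M|\eta|^2\,dv.
\end{equation}
Choose $h=\frac{\operatorname{tr}_{\omega}R}{n-1}\,\omega-R$. At any given point, take a unitary coframe in which $R$ is diagonal, with entries $r_j$. Then $h$ is diagonal too, and its entries $h_k$ satisfy $\sum_{k\neq j}h_k=r_j$ for each $j$. Hence
$$ R\wedge\dot{\Omega}=\sum_j r_j\sum_{k\neq j}h_k\,dv=\sum_j r_j^2\,dv. $$
If $g$ is critical, then (\ref{eq:var}) vanishes for this $h$. So $R=0$, which is (\ref{eq:EL}).
\end{proof}

\end{document}
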